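\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fn}[1]{\|#1\|_{\mathrm F}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\AML}{\mathrm{AML}}
\newcommand{\overlap}{\mathsf{overlap}}
\newcommand{\ones}{\mathbf 1}
\newcommand{\bfF}{\mathbf F}
\newcommand{\calE}{\mathcal E}
\newcommand{\fS}{\mathfrak S}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{Matching Complete Geometric Graphs:\\ a Short Proof of the Recovery Guarantees}
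\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the problem of recovering the correspondence between $n$ Gaussian points in $\R^d$ and their noisy, shuffled copies from the two Gram matrices. For $d=o(\log n)$, Wang, Wu, Xu, and Yolou \cite{WWXY22} proved that an approximate maximum likelihood estimator achieves perfect recovery at noise level $\sigma=o(n^{-2/d})$ and almost perfect recovery at $\sigma=o(n^{-1/d})$. We give a short and elementary proof of this theorem. Two comparisons of least squares objectives reduce it to a Gaussian integral over a single pair of points, so that neither the cycle structure of permutations nor the local entropy of the orthogonal group is needed. The proof covers all $d=o(\sqrt n)$ and extends to Euclidean distance data. Both thresholds follow from one bound, of order $n^2(16\sigma)^d$, on the number of errors.
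\end{abstract}

\section{Introduction}

In graph matching, one observes two related graphs and asks which vertex of the first corresponds to which vertex of the second. Much of the average-case theory concerns models with independent edges, beginning with the correlated Erd\H{o}s--R\'enyi model \cite{PG11}. In a geometric model the edge weights are instead functions of latent positions, and the graphs are related because these positions are. Wang, Wu, Xu, and Yolou \cite{WWXY22} found the recovery thresholds for complete graphs weighted by the inner products or distances of low-dimensional Gaussian points. Although such data determine each point cloud only up to an isometry, the thresholds agree with those for observed coordinates.

Their positive result is proved by a delicate union bound over permutations and orthogonal matrices, and we know of no other proof of it. Later work treats other estimators, losses, or ranges of dimension (see Appendix~\ref{app:related}). The purpose of this paper is to give a direct argument, which also explains why the unknown isometry does not affect the thresholds.

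\subsection{Model}

Let $X,Z\in\R^{n\times d}$ be independent matrices with iid $\mathcal N(0,1)$ entries, and let $\pi^*$ be an independent uniform permutation of $[n]$. For a noise level $\sigma>0$, set
\[
Y=\Pi^*X+\sigma Z .
\]
Points of $\R^d$ are row vectors, and $X_i$ is the $i$th row of $X$. The matrix $\Pi$ of a permutation $\pi$ acts by $(\Pi X)_i=X_{\pi(i)}$, and $\fS_n$ is the set of these matrices. We wish to estimate $\pi^*$ from two weighted adjacency matrices $A$ and $B$, of one of the following types.
\begin{itemize}
\item \emph{Dot-product model}: $A=XX^\top$ and $B=YY^\top$.
\item \emph{Distance model}: $A_{ij}=\|X_i-X_j\|^2$ and $B_{ij}=\|Y_i-Y_j\|^2$.
\end{itemize}
Write $\dist(\pi,\pi')=|\{i:\pi(i)\ne\pi'(i)\}|$ and $\overlap(\pi,\pi')=1-\dist(\pi,\pi')/n$. The Frobenius, operator, and nuclear norms of a matrix $M$ are $\fn{M}$, $\op{M}$, and $\|M\|_*$, and its least singular value is $s_{\min}(M)$. The submatrix formed by the rows in $S$ is $M_S$.

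\subsection{Main results}

In the dot-product model, let $A^{1/2}$ be any $n\times d$ matrix with $A^{1/2}(A^{1/2})^\top=A$, and define $B^{1/2}$ likewise. The approximate maximum likelihood estimator of \cite{WWXY22} is
\begin{equation}\label{eq:AML}
\hat\Pi_{\AML}\in\arg\max_{\Pi\in\fS_n}\|(A^{1/2})^\top\Pi^\top B^{1/2}\|_* ,
\end{equation}
with ties broken arbitrarily. For $d=o(\log n)$, parts (i) and (ii) below are \cite[Theorem 1]{WWXY22}.

\begin{theorem}[Recovery in the dot-product model]\label{thm:main}
Consider the dot-product model with $d=o(\sqrt n)$.
\begin{enumerate}[(i)]
\item If $\sigma=o(n^{-2/d})$, then $\prob{\hat\pi_{\AML}=\pi^*}=1-o(1)$.
\item If $\sigma=o(n^{-1/d})$, then $\prob{\overlap(\hat\pi_{\AML},\pi^*)\ge1-o(1)}=1-o(1)$.
\end{enumerate}
More precisely, there is an absolute constant $c_0>0$ such that, for all $\sigma\le c_0n^{-1/d}$ and $t>0$,
\begin{equation}\label{eq:rate}
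\prob{\dist(\hat\pi_{\AML},\pi^*)\ge t}\le\frac{n^2(16\sigma)^d}{t}+o(1),
\end{equation}
where the $o(1)$ term depends on neither $\sigma$ nor $t$.
\end{theorem}

We make three remarks.
\begin{itemize}
\item The proof uses no result of \cite{WWXY22}. It quotes only the volumetric bound on covering numbers and the standard tail bounds for the extreme singular values of a Gaussian matrix.
\item The error count in \eqref{eq:rate} has the same form as the minimax rate for observed coordinates, which is $\min\{n^2\sigma^d,n\}$ up to a factor exponential in $d$ \cite{SO24}.
\item For fixed $\eps\in(0,1)$, the condition $(C\sigma)^{-d}\ge n/\eps$ ensures overlap at least $1-\eps$ with high probability, where $C$ is an absolute constant. Appendix~\ref{app:fraction} proves this and compares it with the corresponding remark in \cite{WWXY22}.
\end{itemize}

For the distance model, put $\bfF=\frac1n\ones\ones^\top$, where $\ones$ is the all-one column vector. Following \cite{WWXY22}, let $\tilde\Pi_{\AML}$ be the estimator \eqref{eq:AML} computed from
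\[
\tilde A=-\tfrac12(I-\bfF)A(I-\bfF),\qquad \tilde B=-\tfrac12(I-\bfF)B(I-\bfF).
\]
The same proof gives the next result, which contains \cite[Theorem 2]{WWXY22}.

\begin{theorem}[Recovery in the distance model]\label{thm:distance}
In the distance model with $d=o(\sqrt n)$, the estimator $\tilde\pi_{\AML}$ satisfies all conclusions of Theorem~\ref{thm:main}, with $23$ in place of $16$ in \eqref{eq:rate}.
\end{theorem}

The impossibility results for $d=o(\log n)$ form a separate theorem \cite[Theorem 3]{WWXY22}, which we do not revisit.

\section{Outline of proofs}\label{sec:outline}

We begin with the usual least squares form of the estimator \cite{GJB19,WWXY22}. The matrices $A^{1/2}$ and $B^{1/2}$ equal $X$ and $Y$ up to orthogonal factors on the right. Hence the objective in \eqref{eq:AML} is $\|X^\top\Pi^\top Y\|_*=\max_{Q\in O(d)}\ip{Y}{\Pi XQ}$. Since $\fn{\Pi XQ}=\fn{X}$, the estimator is the first component of a pair
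\begin{equation}\label{eq:LS}
(\hat\Pi,\hat Q)\in\arg\min_{\Pi\in\fS_n,\ Q\in O(d)}\fn{Y-\Pi XQ}.
\end{equation}
After relabeling the rows of $X$, we may assume that $\pi^*=\Id$. Then $Y=X+\sigma Z$, and the set of errors is
\[
S=\{i:\hat\pi(i)\ne i\}.
\]

The proof in \cite{WWXY22} computes the moment generating function of $\fn{X-\Pi XQ}^2$ from the cycle type of $\Pi$ and the eigenvalues of $Q$, and sums it over $\Pi$ and a net of $O(d)$. For permutations near the identity, this quantity is too large to pay for an ordinary net. That proof therefore uses a net stratified by eigenvalues, a local entropy estimate, and a second-order approximation of the nuclear norm. The sum over $\Pi$ requires in addition a generating function bound for the cycles of a derangement. We replace all of this by three steps.

\begin{enumerate}
\item \emph{Only a small fraction of the points is mismatched.} Fix an isometry and reveal the points one at a time. Each new point is unlikely to land near the image or preimage of an earlier one. Consequently, except with probability $2^{-n}$, the isometry cannot carry a constant fraction of the points close to other points. This probability is small enough for an ordinary net.

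\item \emph{The mismatched points move only as far as their own noise and norms allow.} The many correctly matched rows hold $\hat Q$ near the identity. The following deterministic lemma makes this precise and removes $\hat Q$ from the problem. It is proved by comparing $(\hat\Pi,\hat Q)$ with $(I_n,\hat Q)$ and with $(I_n,I_d)$.

\begin{lemma}\label{lem:local}
Let $X,Z\in\R^{n\times d}$ be arbitrary, with $n\ge d$, and let $Y=X+\sigma Z$. Let $(\hat\Pi,\hat Q)$ satisfy \eqref{eq:LS}, and put $S=\{i:\hat\pi(i)\neq i\}$. Suppose that, for some $\lambda>0$,
\[
s_{\min}(X)\ge\lambda,\qquad \op{X_S}\le\lambda/2,\qquad \fn{X^\top Z}\le\lambda^2/2 .
\]
Then
\begin{equation}\label{eq:local}
\sum_{i\in S}\|X_{\hat\pi(i)}-X_i\|^2\le32\sigma^2\sum_{i\in S}\left(\|X_i\|^2+\|Z_i\|^2\right).
\end{equation}
\end{lemma}

\item \emph{Close pairs are rare.} By \eqref{eq:local}, the pairs $(X_i,X_{\hat\pi(i)})$ with $i\in S$ are close on average. The inequality $1+u\le e^u$ then bounds $|S|$ by a sum over all pairs $i\ne j$, in which $\hat\pi$ no longer appears. Each term has mean at most $(16\sigma)^d$.
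\end{enumerate}

Appendix~\ref{app:main} gives the full proof of Theorem~\ref{thm:main}, and Appendix~\ref{app:distance} adapts it to the distance model.

\section{Discussion}

\paragraph{Arbitrary noise}
The first step works for any fixed fraction of errors, and all it needs from the noise is that $\fn{Z}\le2\sqrt{nd}$. It therefore proves Theorem~\ref{thm:main}(ii) by itself, even when $Z$ is chosen adversarially, subject to this bound, after $X$ is drawn.

\paragraph{High-dimensional regime}
We have not optimized the constants, and \eqref{eq:rate} is informative only for small $\sigma$. We claim no optimality when $d\gtrsim\log n$. Indeed, for $d\gg\log n$ a different estimator tolerates much larger noise \cite{NSX26}.

\paragraph{Practical algorithms}
Our argument does not show how to solve \eqref{eq:LS}. However, it uses optimality only through the two comparisons above. The guarantees thus hold for any pair $(\Pi,Q)$ that fits the data at least as well as the ground truth and in which $\Pi$ is an optimal assignment for $Q$.

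\appendix

\section{Further related work}\label{app:related}

\paragraph{Planted matching and feature matching}
When $X$ and $Y$ are observed, maximum likelihood is a linear assignment problem, whose thresholds were studied in \cite{DCK19,KNW22}. Schwengber and Oliveira \cite{SO24} bound its expected number of errors by a multiple of $n^2(C\sigma)^d$. As in \cite{KNW22}, they sum over augmenting cycles of every length. The view that errors are governed by close pairs of points comes from these works; see also \cite{CD16} for conditions in terms of the minimum separation. Our third step turns this view into an upper bound without enumerating cycles.

\paragraph{Procrustes matching}
Even, Ganassali, Maier, and Massouli\'e \cite{EGMM24} prove almost perfect recovery for \eqref{eq:LS} when $\sigma\to0$, $d\gg\log n$, and $d\log d\ll n$. This covers Theorem~\ref{thm:main}(ii) for $d\gg\log n$. In low dimensions they study another estimator under a transport loss. They also transfer accuracy from an estimate of the orthogonal matrix to an estimate of the permutation, and conversely. Lemma~\ref{lem:local} is in the same spirit, but its bounds involve only the mismatched rows, which is what permits perfect recovery. The principle that a few mismatches barely disturb a fitted linear map also underlies two-stage methods for shuffled regression \cite{SBL20}. Niu, Schramm, and Xu \cite{NSX26} treat high dimensions through tree counts and quadratic assignment.

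\paragraph{Graph matching}
Gong and Li \cite{GL24} show that Umeyama's spectral algorithm reaches both thresholds up to a factor $d^{-3}$ in $\sigma$, for $5\le d=O(\log n)$. Algorithms for geometric graphs with binary edges are developed in \cite{HJLL26}. Establishing rough recovery first and then improving it is a familiar scheme in this literature. Here both stages take place in the analysis of a single estimator.

\section{Analysis of approximate maximum likelihood}\label{app:main}

We use two standard facts.
\begin{enumerate}
\item[(F1)] For $0<\delta\le1$, every subset of the unit ball of a $k$-dimensional real normed space contains a $\delta$-net of itself with at most $(3/\delta)^k$ elements. This is the usual volume bound; see \cite[Lemma 4.10]{Pis89}.
\item[(F2)] Let $G$ be an $m\times d$ matrix with iid $\mathcal N(0,1)$ entries, where $m\ge d$. For $r>0$, each of the events $\op{G}>\sqrt m+\sqrt d+r$ and $s_{\min}(G)<\sqrt m-\sqrt d-r$ has probability at most $e^{-r^2/2}$ \cite[Theorem II.13]{DS01}.
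\end{enumerate}
Also, since the density of $X_j$ is at most $(2\pi)^{-d/2}$, for all $a\in\R^d$ and $s>0$ we have
\begin{equation}\label{eq:gauss}
\E\, e^{-\|X_j-a\|^2/(2s^2)}\le(2\pi)^{-d/2}\int_{\R^d}e^{-\|x-a\|^2/(2s^2)}\,dx=s^d .
\end{equation}

\subsection{Approximate symmetries of the point cloud}

\begin{lemma}\label{lem:global}
For each $\eps\in(0,1)$ there is $c(\eps)\in(0,1)$ such that the following holds for all $n$ and $d$. For any fixed isometry $g$ of $\R^d$, with probability at least $1-2^{-n}$, every permutation $\pi$ with $\dist(\pi,\Id)\ge\eps n$ satisfies
\[
\Big(\sum_{i=1}^n\|X_i-g(X_{\pi(i)})\|^2\Big)^{1/2}\ge c(\eps)\,n^{-1/d}\sqrt{nd}.
\]
\end{lemma}

\begin{proof}
Let $\eta=2^{-8/\eps}$ and $s=\eta n^{-1/d}/4$. By \eqref{eq:gauss} and Markov's inequality, $X_j$ falls in any given ball of radius $s\sqrt d$ with probability at most $e^{d/2}s^d\le(2s)^d$.

Call $j$ \emph{covered} if $X_j$ is within distance $s\sqrt d$ of $g(X_i)$ or $g^{-1}(X_i)$ for some $i<j$. Given $X_1,\dots,X_{j-1}$, this has probability at most $2n(2s)^d=2(\eta/2)^d\le\eta$. So any $m$ given indices are all covered with probability at most $\eta^m$. By a union bound over sets of size $\lceil\eps n/4\rceil$, fewer than $\eps n/4$ indices are covered, except with probability $2^n\eta^{\eps n/4}=2^{-n}$.

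On this event, take any $\pi$ with $\dist(\pi,\Id)\ge\eps n$. If $\pi(i)\ne i$ and $\|X_i-g(X_{\pi(i)})\|\le s\sqrt d$, then $\max\{i,\pi(i)\}$ is covered, because $g$ is an isometry. An index $j$ arises as this maximum only for $i\in\{j,\pi^{-1}(j)\}$, so there are fewer than $\eps n/2$ such $i$. Hence at least $\eps n/2$ terms of the sum exceed $s^2d$, and we may take $c(\eps)=\eta\sqrt{\eps/32}$.
\end{proof}

\subsection{Localization to the mismatched rows}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Put
\[
H=\hat Q-I_d,\qquad R=Y-\hat\Pi X\hat Q,\qquad W=Y-X\hat Q=\sigma Z-XH .
\]
The residuals $R$ and $W$ agree in all rows outside $S$. Comparison with $(I_n,\hat Q)$ gives $\fn{R}\le\fn{W}$, and hence $\fn{R_S}\le\fn{W_S}$. Therefore
\begin{equation}\label{eq:first}
\fn{\hat\Pi X-X}=\fn{W-R}=\fn{W_S-R_S}\le2\fn{W_S}.
\end{equation}
Comparison with $(I_n,I_d)$ gives $\fn{W}^2-\fn{W_S}^2\le\fn{R}^2\le\sigma^2\fn{Z}^2$. Expanding $\fn{W}^2$, we obtain
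\[
\lambda^2\fn{H}^2\le\fn{XH}^2\le\fn{W_S}^2+2\sigma\ip{X^\top Z}{H}\le\fn{W_S}^2+\sigma\lambda^2\fn{H}.
\]
This quadratic inequality implies $\fn{H}\le\sigma+\fn{W_S}/\lambda$. Since $\op{X_S}$ is at most both $\fn{X_S}$ and $\lambda/2$,
\[
\fn{W_S}\le\sigma\fn{Z_S}+\op{X_S}\fn{H}\le\sigma\fn{Z_S}+\sigma\fn{X_S}+\tfrac12\fn{W_S}.
\]
Together with \eqref{eq:first}, this gives $\fn{\hat\Pi X-X}\le4\sigma(\fn{X_S}+\fn{Z_S})$. Squaring proves \eqref{eq:local}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Set $\eps_0=10^{-4}$, $c_0=c(\eps_0)/8$, and $\delta=c_0n^{-1/d}$, and suppose that $\sigma\le\delta$. We work on two events, neither of which depends on $\sigma$ or $t$.

Let $\calE_1$ be the event that
\[
\fn{X},\fn{Z}\le2\sqrt{nd},\qquad \fn{X^\top Z}\le\frac n4,\qquad
s_{\min}(X)\ge\frac{7\sqrt n}{8},\qquad \max_{|T|\le\eps_0n}\op{X_T}\le\frac{\sqrt n}{4}.
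\]
It has probability $1-o(1)$. Indeed, the first condition follows from Chebyshev's inequality, the second from $\E\fn{X^\top Z}^2=nd^2=o(n^2)$, and the third from (F2). For the fourth it suffices to consider $|T|=\lfloor\eps_0n\rfloor$. There are at most $(e/\eps_0)^{\eps_0n}\le e^{n/900}$ such sets. For large $n$, each violates the bound with probability at most $e^{-n/128}$, by (F2) with $r=\sqrt n/8$.

By (F1), $O(d)$ has a $\delta$-net $N$ in operator norm with $|N|\le(3/c_0)^{d^2}n^d=e^{o(n)}$. Let $\calE_2$ be the event that
\[
\fn{X-\Pi XQ}\ge8\delta\sqrt{nd}\qquad\text{whenever } Q\in N \text{ and }\dist(\pi,\Id)\ge\eps_0n .
\]
By Lemma~\ref{lem:global} with $g(x)=xQ$, it fails with probability at most $|N|2^{-n}=o(1)$. Now assume that $\calE_1$ and $\calE_2$ hold.

\medskip
\noindent\emph{Step 1.} Comparison with $(I_n,I_d)$ in \eqref{eq:LS} gives
\[
\fn{X-\hat\Pi X\hat Q}\le\fn{X-Y}+\fn{Y-\hat\Pi X\hat Q}\le2\sigma\fn{Z}\le4\delta\sqrt{nd}.
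\]
Replacing $\hat Q$ by a nearest point of $N$ changes the left side by at most $\delta\fn{X}\le2\delta\sqrt{nd}$. Thus $\calE_2$ forces $|S|<\eps_0n$.

\medskip
\noindent\emph{Step 2.} By Step 1 and $\calE_1$, Lemma~\ref{lem:local} applies with $\lambda=\frac34\sqrt n$. Its conclusion reads
\begin{equation}\label{eq:u}
\sum_{i\in S}u_{i,\hat\pi(i)}\ge0,\qquad\text{where}\quad
u_{ij}=\frac{\|X_i\|^2+\|Z_i\|^2}{4}-\frac{\|X_j-X_i\|^2}{128\sigma^2}.
\end{equation}

\medskip
\noindent\emph{Step 3.} It follows that, on $\calE_1\cap\calE_2$,
\begin{equation}\label{eq:count}
|S|\le\sum_{i\in S}\big(1+u_{i,\hat\pi(i)}\big)\le\sum_{i\in S}e^{u_{i,\hat\pi(i)}}\le\sum_{i\ne j}e^{u_{ij}}.
\end{equation}
We bound the unconditional mean of the last sum. For $i\ne j$, integrating first over $X_j$ by \eqref{eq:gauss} with $s=8\sigma$ gives
\begin{equation}\label{eq:mean}
\E\, e^{u_{ij}}\le(8\sigma)^d\,\E\, e^{(\|X_i\|^2+\|Z_i\|^2)/4}=(8\sigma)^d\,2^d=(16\sigma)^d .
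\end{equation}
Markov's inequality now yields \eqref{eq:rate}.

For (i), take $t=1$ and note that $n^2(16\sigma)^d=(16\sigma n^{2/d})^d\to0$. For (ii), we have $\kappa:=n(16\sigma)^d=(16\sigma n^{1/d})^d\to0$, and we take $t=n\sqrt\kappa$.
\end{proof}

\section{Proof for the distance model}\label{app:distance}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Again take $\pi^*=\Id$. Let $\bar X$ be the average of the rows of $X$, put $\tilde X=(I-\bfF)X=X-\ones\bar X$, and use the same notation for $Y$ and $Z$. Then $\tilde A=\tilde X\tilde X^\top$, $\tilde B=\tilde Y\tilde Y^\top$, and $\tilde Y=\tilde X+\sigma\tilde Z$. So the estimator comes from a pair $(\hat\Pi,\hat Q)$ that solves \eqref{eq:LS} for the centered matrices. Let $S$ be its set of errors.

Keep $\eps_0$, $\delta$, $N$, and $\calE_1$ from Appendix~\ref{sec:proof}. Let $N'$ be a $\delta$-net of the Euclidean unit ball of $\R^d$ with $|N'|\le(3/\delta)^d$. Since $|N||N'|=e^{o(n)}$, Lemma~\ref{lem:global} with $g(x)=xQ+b$ shows that, with probability $1-o(1)$,
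\begin{equation}\label{eq:affine}
\fn{X-\Pi XQ-\ones b}\ge8\delta\sqrt{nd}\qquad\text{whenever }Q\in N,\ b\in N',\ \dist(\pi,\Id)\ge\eps_0n .
\end{equation}
Moreover, $\E\|\bar X\|^2=\E\|\bar Z\|^2=d/n$ and $\E\fn{\tilde X^\top\tilde Z}^2=(n-1)d^2$. Thus, with probability $1-o(1)$, we also have $\|\bar X\|,\|\bar Z\|\le\frac18$ and $\fn{\tilde X^\top\tilde Z}\le n/4$. Assume all of these events and $\calE_1$.

\medskip
\noindent\emph{Step 1.} The vector $\hat b=\bar X-\bar X\hat Q$ lies in the unit ball, and
\[
\fn{X-\hat\Pi X\hat Q-\ones\hat b}=\fn{\tilde X-\hat\Pi\tilde X\hat Q}\le2\sigma\fn{\tilde Z}\le4\delta\sqrt{nd}.
\]
Rounding $(\hat Q,\hat b)$ to $N\times N'$ adds at most $2\delta\sqrt{nd}+\delta\sqrt n$, so \eqref{eq:affine} forces $|S|<\eps_0n$.

\medskip
\noindent\emph{Step 2.} Since $\op{X-\tilde X}=\sqrt n\|\bar X\|\le\sqrt n/8$, we have $s_{\min}(\tilde X)\ge\frac34\sqrt n$ and $\op{\tilde X_S}\le\frac38\sqrt n$. Hence Lemma~\ref{lem:local} applies to $(\tilde X,\tilde Z)$ with $\lambda=\frac34\sqrt n$. Centering preserves differences of rows, and $\|\tilde X_i\|^2+\|\tilde Z_i\|^2\le2(\|X_i\|^2+\|Z_i\|^2+\frac1{32})$. Therefore
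\[
\sum_{i\in S}\tilde u_{i,\hat\pi(i)}\ge0,\qquad\text{where}\quad
\tilde u_{ij}=\frac1{128}+\frac{\|X_i\|^2+\|Z_i\|^2}{4}-\frac{\|X_j-X_i\|^2}{256\sigma^2}.
\]

\medskip
\noindent\emph{Step 3.} As in \eqref{eq:count}, $|S|\le\sum_{i\ne j}e^{\tilde u_{ij}}$. By \eqref{eq:gauss} with $s=8\sqrt2\,\sigma$, each term has mean at most $e^{1/128}(16\sqrt2\,\sigma)^d\le(23\sigma)^d$. We conclude by Markov's inequality as before.
\end{proof}

\section{Recovery of a prescribed fraction}\label{app:fraction}

This appendix is not needed for either theorem. It adds a variance estimate to Step 3.

\begin{proposition}\label{prop:fraction}
There is an absolute constant $C$ with the following property. In the dot-product model with $d=o(\sqrt n)$, if $\eps\in(0,1)$ is fixed and $(C\sigma)^{-d}\ge n/\eps$, then $\overlap(\hat\pi_{\AML},\pi^*)\ge1-\eps$ with probability $1-o(1)$.
\end{proposition}

A remark after \cite[Theorem 1]{WWXY22} states this conclusion for small $\eps$ under the condition $\sigma^{-d}>16n2^{2/\eps}$. For bounded $d$ and sufficiently small $\eps$, that condition implies ours. For growing $d$ we claim only the form with a constant in front of $\sigma$. Such a constant also occurs in the derivation in \cite{WWXY22}, up to the step where $(C\sigma_0)^d$ is replaced by $\sigma_0^d$.

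\begin{proof}
Take $C=\max\{32,1/c_0\}$ and $p=(16\sigma)^d$, so that $\sigma\le c_0n^{-1/d}$ and $np\le\eps/2$. Let $\xi_{ij}=e^{u_{ij}/2}$ and $U=\sum_{i\ne j}\xi_{ij}$. Applying the argument of \eqref{eq:count} to $u_{ij}/2$ shows that $|S|\le U$ on $\calE_1\cap\calE_2$.

Write $V_i=(X_i,Z_i)$. By \eqref{eq:mean}, $\E\xi_{ij}^2\le p$. The integral in \eqref{eq:gauss} also gives
\[
\E[\xi_{ij}\mid V_i]\le(8\sqrt2\,\sigma)^de^{\|V_i\|^2/8},\qquad
\E[\xi_{ij}\mid V_j]\le(8\sqrt2\,\sigma)^d(4/3)^{d/2}\le p .
\]
For the second bound we used that $\E e^{\|Z_i\|^2/8}=(4/3)^{d/2}$ and that $e^{\|x\|^2/8}$ times the Gaussian density is at most $(2\pi)^{-d/2}$. In particular $\E U\le n^2p\le\eps n/2$, and both conditional expectations have second moment at most $p^2$.

Two terms of $U$ with disjoint indices are independent. If they share exactly one index $k$, conditioning on $V_k$ and applying the Cauchy--Schwarz inequality bounds their covariance by $p^2$. If they share both indices, their covariance is at most $p$. Hence $\mathrm{Var}(U)\le4n^3p^2+2n^2p\le2n$, and Chebyshev's inequality gives $\prob{U\ge\eps n}\le8/(\eps^2n)=o(1)$.
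\end{proof}

\end{document}
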